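\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Visible and hidden vortices of rotating Bose-Einstein condensates\\ in a toroidal trap at strong spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of a rotating pseudo-spin-1/2 condensate in a toroidal trap as the Rashba coupling $\lambda$ tends to infinity. All results are proved for the full Gross-Pitaevskii energy, for every rotation frequency $\Omega>0$, and for miscible and immiscible interactions alike. We obtain the energy up to an error that tends to zero. The atoms occupy a thin annulus of radius $\propto\lambda^{1/3}$, on which a lowest Landau level with anisotropic cells emerges. The components mix and the spin points radially inward. The central hole carries $\propto\lambda^{4/3}$ quanta of hidden circulation. The annulus carries asymptotically $(2bg\lambda^2/\pi\Omega)^{1/3}$ visible vortices per component, counted with their charges, where $g$ is the mean interaction strength and $b\approx1.1596$ is the Abrikosov constant. This number is independent of the trap parameters. At strong coupling the ground state is therefore neither a pure giant vortex nor a giant vortex surrounded by a bounded number of vortex rings.
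\end{abstract}

\maketitle

\section{Introduction}

Synthetic spin-orbit coupling (SOC) \cite{Lin,Wu} ties the spin of an atom to its momentum and changes the way in which a Bose-Einstein condensate stores angular momentum. Simulations of rotating Rashba condensates in harmonic traps show annular clouds, giant vortices and radial spin textures \cite{Xu,Zhou}. Aftalion and Mason described such annuli in a Thomas-Fermi approximation \cite{AM}. Numerical work has since covered toroidal and anharmonic traps \cite{Wang,Zhang,Anh}, and spin-1 gases have been studied both mathematically and numerically \cite{Spin1}. For a toroidal trap, Wang \textit{et al.} \cite{Wang} found that stronger isotropic SOC at a fixed, sufficiently large rotation frequency produces rings of visible vortices around a hole filled with hidden vorticity. They also saw a growing overlap of the two components, even for immiscible interactions.

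To our knowledge this picture has not been proved, and the number of vortices of each kind at strong SOC has not been determined. Here we do both for the model of Ref.~\cite{Wang}, with no ansatz for the ground state. We also show that no critical rotation frequency survives at strong SOC and that the number of visible vortices diverges. This differs from fast rotation of a strongly interacting scalar condensate in an anharmonic trap, which expels the vortices from the bulk \cite{CPRY}.

Two earlier ideas enter the proof. The first is that a trapped particle with strong Rashba coupling has nearly flat bands, obtained by quantizing its radial motion in momentum space \cite{Hu,Review}. The second is that a scalar condensate in the lowest Landau level (LLL) has a Thomas-Fermi profile, with the interaction multiplied by the Abrikosov constant \cite{WBP,ABD,NR}. The sharp value of that constant is a recent theorem of Di Fratta and Slastikov \cite{DS}, which we quote. Our contributions are a controlled reduction of the spinor problem to an LLL on a cylinder, and pointwise estimates that turn this reduction into a count of vortices.

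Section II introduces the model and its scales. Section III states and proves the main theorem, and Section IV summarizes it.

\section{Theoretical model}

In the dimensionless units of Ref.~\cite{Wang}, a ground state $\psi=(\psi_1,\psi_2)^T$ minimizes
\begin{equation}
E[\psi]=\langle\psi,H\psi\rangle+\frac12\int I(\psi)\,dxdy,\qquad
I(\psi)=\beta_{11}|\psi_1|^4+\beta_{22}|\psi_2|^4+2\beta_{12}|\psi_1|^2|\psi_2|^2,
\end{equation}
subject to $\|\psi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. With $\mathbf p=-i\nabla$,
\begin{equation}
H=\frac{\mathbf p^2}{2}+\lambda D+V(r)-\Omega L_z,\qquad
D=\sigma_xp_y-\sigma_yp_x,\qquad V(r)=\frac{V_0}{2}(r^2-r_0)^2 .
\end{equation}
We fix $\Omega,V_0,\beta_{11},\beta_{22}>0$, $\beta_{12}=\beta_{21}>-\sqrt{\beta_{11}\beta_{22}}$ and $r_0\in\mathbb R$. Negative $r_0$ describes a harmonic-plus-quartic trap. All limits refer to $\lambda\to\infty$. The positive constants $c,C$ depend neither on $\lambda$ nor on the choice of ground state. Note that $I(\psi)\ge c|\psi|^4$.

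By standard arguments, ground states exist, are smooth and rapidly decreasing, and solve
\begin{equation}
H\psi+\mathcal N=\mu\psi,\qquad \mathcal N_j=(\beta_{j1}|\psi_1|^2+\beta_{j2}|\psi_2|^2)\psi_j. \label{GP}
\end{equation}
The density is $\rho=|\psi|^2$ and the spin is $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi/\rho$.

Let $R$ be the unique positive root of
\begin{equation}
2V_0R(R^2-r_0)=\Omega(\lambda+\Omega R), \label{R}
\end{equation}
so that $R\sim(\Omega\lambda/2V_0)^{1/3}$. Define
\begin{equation}
K=\lambda+\Omega R,\quad \nu=\sqrt{\Omega\lambda/R},\quad \eta=\sqrt{\nu/(\lambda K)},\quad \delta=R^2\eta,\quad \Lambda=KR\eta .
\end{equation}
Their orders of magnitude are
\[
\lambda\asymp K\asymp R^3,\qquad \nu\asymp R,\qquad \eta\asymp R^{-5/2},\qquad \delta\asymp R^{-1/2},\qquad \Lambda\asymp R^{3/2}.
\]
In place of the polar coordinates $(r,\theta)$ we use
\begin{equation}
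s=R^2\ln(r/R),\qquad X=s/\delta,\qquad Y=\Lambda\theta,\qquad ds\,d\theta=(R/K)\,dXdY .
\end{equation}
The point $z=(X,Y)$ lies on a cylinder of circumference $2\pi\Lambda$. Distances refer to this cylinder unless stated otherwise. We cover it with unit squares of bounded overlap, called cells. Near $r=R$ a cell has physical size $\asymp\lambda^{-1/2}$ radially and $\asymp\lambda^{-1/6}$ azimuthally.

The map
\begin{equation}
f\mapsto\tilde f=(r/R)\,e^{-iKR\theta}\,(f_1,\,-e^{-i\theta}f_2)^T \label{tilde}
\end{equation}
is unitary from $L^2(dxdy)$ to $L^2(ds\,d\theta)$. Functions on the cylinder acquire the constant phase $e^{-2\pi iKR}$ after one turn, and their norms are taken with $ds\,d\theta$.

Put $G(X)=\pi^{-1/4}e^{-X^2/2}$. The LLL of the cylinder is spanned by the orthonormal functions
\begin{equation}
\varphi_m=(2\pi\delta)^{-1/2}G(X-X_m)e^{iX_mY},\qquad X_m=\frac{m-KR}{\Lambda},\qquad s_m=\delta X_m,\qquad m\in\mathbb Z.
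\end{equation}
Its elements have the form $v=e^{-X^2/2}F(X+iY)$ with $F$ holomorphic.

We use the following theorem \cite[Sec.~1.2 and Theorem 8.1]{DS}, rewritten by a dilation and a gauge transformation. There are numbers $b_\ell\le b$, with $b_\ell\to b$ as $\ell\to\infty$, such that every square-integrable $v$ of this form on an open square of side $\ell$ satisfies
\begin{equation}
\overline{|v|^4}\ge b_\ell\,\big(\overline{|v|^2}\big)^2,\qquad
b=\sum_{j,l\in\mathbb Z}e^{-2\pi(j^2+jl+l^2)/\sqrt3}\approx1.1596 . \label{Abr}
\end{equation}
The bar is the average over the square, and no boundary condition is imposed. The proof in Ref.~\cite{DS} rests on the Gaussian minorants of Ref.~\cite{OAI}. See also Ref.~\cite{Cheng}.

\section{Results and discussion}

Set
\begin{equation}
g=\frac{\beta_{11}+\beta_{22}+2\beta_{12}}4,\qquad
s_*=\Big(\frac{bg}{8\pi V_0}\Big)^{1/3},\qquad
\rho_*(s)=\frac{3V_0}{bg}(s_*^2-s^2)_+ .
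\end{equation}
Then $\int\rho_*\,ds\,d\theta=1$. Fix any $s'\in(0,s_*)$ and call the annulus $|s|\le s'$ the bulk. Constants may depend on $s'$.

\medskip\noindent\textbf{Theorem.} \textit{As $\lambda\to\infty$, every ground state has the following properties.}

(a) \textit{Its energy is}
\begin{equation}
E=V(R)-\frac{(\lambda+\Omega R)^2}{2}+\frac12\sqrt{\frac{\Omega\lambda}{R}}+\frac95V_0s_*^2+o(1). \label{energy}
\end{equation}

(b) \textit{The density is uniformly bounded, and $\rho\,dxdy$ converges weakly to $\rho_*(s)\,ds\,d\theta$ in the variables $(s,\theta)$. Every point of the bulk is within distance $C$ of a point where $\rho\ge c$.}

(c) \textit{For each circle $r=r_1$ in the bulk there is a closed curve, within distance $C$ of it and encircling the origin once, on which $|\psi_1|,|\psi_2|\ge c$. The winding numbers of the two components on this curve are}
\begin{equation}
N_1=Kr_1+O(\lambda^{1/2}),\qquad N_2=N_1+1 . \label{winding}
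\end{equation}

(d) \textit{Fix $\varrho>0$. Outside a number of cells that stays bounded as $\lambda\to\infty$, the bulk zeros of $\psi_1$ and $\psi_2$ lie in common clusters of diameter at most $\varrho$. Around each cluster the two components have the same positive winding number.}

(e) \textit{With $\mathbf e_r=(\cos\theta,\sin\theta,0)$,}
\begin{equation}
\int\rho\,|\mathbf S+\mathbf e_r|^2dxdy\le\frac C\lambda,\qquad
\int\big||\psi_1|^2-|\psi_2|^2\big|\,dxdy\le\frac C{\sqrt\lambda}.
\end{equation}

\medskip
Apply (c) at $s=\pm s'$ and let $s'$ tend to $s_*$ sufficiently slowly. In each component, the total vortex charges inside the inner curve and between the two curves are then
\begin{align}
N_{\rm hid}&=KR-\frac{Ks_*}{R}+o(\lambda^{2/3})\sim\Big(\frac{\Omega\lambda^4}{2V_0}\Big)^{1/3},\label{hid}\\
N_{\rm vis}&=\frac{2Ks_*}{R}+o(\lambda^{2/3})\sim\Big(\frac{2bg\lambda^2}{\pi\Omega}\Big)^{1/3}.\label{vis}
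\end{align}
By (b), the first set of vortices lies in a region of vanishing mass, while the bulk vortices are holes in a density of order one. They are hidden and visible in the sense of Ref.~\cite{Wang}.

\subsection{The effect of rotation and SOC on a single particle}

\subsubsection{A sum of squares}

Let $\boldsymbol\Pi=\mathbf p-(K/R)(-y,x)$. Using $D^2=\mathbf p^2$ and Eq.~(\ref{R}), expansion of the squares gives the exact identity
\begin{equation}
H=W+Q,\qquad W=V(R)-\frac{K^2}2,\qquad Q=T+Z+U,
\end{equation}
\begin{equation}
T=\frac{\Omega R}{2K}\boldsymbol\Pi^2,\qquad Z=\frac{\lambda}{2K}(D+K)^2,\qquad U=\frac{V_0}2(r^2-R^2)^2 .
\end{equation}
Write $\|f\|_Q=\|f\|+R^{-1}\|Qf\|$ and $\mathcal A=\{R/2\le r\le2R\}$.

\medskip\noindent\textbf{Lemma 1.} \textit{For Schwartz spinors $f$,}
\begin{equation}
\sum_{\text{cells meeting }\mathcal A}\ \sup_{\rm cell}|f|^2\le CR^2\|f\|_Q^2,\qquad \sup_{\mathbb R^2\setminus\mathcal A}|f|\le C\|f\|_Q .
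\end{equation}

\noindent\textit{Proof.} Write $T=(A_1^2+A_2^2)/2$ and $U=A_3^2/2$, where $A_{1,2}=(\Omega R/K)^{1/2}\Pi_{1,2}$ and $A_3=V_0^{1/2}(r^2-R^2)$. For an operator $O\ge0$,
\[
A_i^2O+OA_i^2=2A_iOA_i+[A_i,[A_i,O]]\ge[A_i,[A_i,O]].
\]
For $i=1,2$ the relevant double commutators are
\[
[A_i,[A_i,Z]]=-\nu^2,\qquad [A_i,[A_i,U]]=-\frac{\Omega R}K\partial_i^2U,\qquad [A_3,[A_3,Z]]=-\frac{4V_0\lambda}Kr^2 .
\]
Each is at least $-C(R^2+U)$. Expanding $\|Qf\|^2$ therefore gives
\begin{equation}
\|Tf\|+\|Zf\|+\|Uf\|\le CR\|f\|_Q. \label{sep}
\end{equation}
In particular $\|\boldsymbol\Pi^2f\|\le CR^3\|f\|_Q$ and $\|(D+K)f\|\le CR^{1/2}\|f\|_Q$.

The Landau ladder operators show that $\|\Pi_i\Pi_jf\|\le C\|\boldsymbol\Pi^2f\|$. The vector potential has no radial component, so
\[
\|\partial_r^jf\|\le CR^{3j/2}\|f\|_Q\qquad(j=1,2).
\]
For the angular derivative we use the identity
\[
\frac{2K}R(L_z-Kr)=(D+K)^2-2K(D+K)-\boldsymbol\Pi^2+\frac{K^2}{R^2}(r-R)^2 .
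\]
With Eq.~(\ref{sep}) and $(r-R)^2\le CU/R^2$, it gives $\|(L_z-Kr)f\|\le C\Lambda\|f\|_Q$.

For a cell at radius $r_c$ put $F=e^{-iK(r_c-R)\theta}\tilde f$. On the concentric square of side 2 we have $K|r-r_c|\le C\Lambda$. Since $(1+\xi_1^4+\xi_2^2)^{-1}$ is integrable on $\mathbb R^2$, a cutoff and Fourier inversion give
\[
\sup_{\rm cell}|F|^2\le C\int\big(|F|^2+|\partial_XF|^2+|\partial_X^2F|^2+|\partial_YF|^2\big)\,dXdY,
\]
where the integral is over that square. Summing over cells, with $\partial_X=\eta r\partial_r$ and $\partial_Y=\Lambda^{-1}\partial_\theta$, proves the first bound.

For the second, take a smooth cutoff $\zeta(r/R)$ that equals 1 outside $\mathcal A$ and 0 for $|r-R|<R/4$. Then $\|\zeta f\|\le CR^{-4}\|Uf\|$. The diamagnetic inequality $|(\boldsymbol\Pi^2+R^6)^{-1}F|\le(-\nabla^2+R^6)^{-1}|F|$ yields
\[
\|\zeta f\|_\infty\le CR^{-3}\|(\boldsymbol\Pi^2+R^6)\zeta f\|\le C\|f\|_Q.\qquad\square
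\]

\subsubsection{The lowest band}

Let $(k,\vartheta)$ be polar coordinates in momentum space, and write $k=Ke^{\eta t}$. Define orthonormal Schwartz spinors $\chi_m$ through their Fourier transforms,
\begin{equation}
\frac{(-i)^me^{im\vartheta}}{\sqrt{4\pi}}\,f_0(k)\begin{pmatrix}1\\ ie^{i\vartheta}\end{pmatrix},\qquad f_0(k)=\frac{G(t)}{k\sqrt\eta}.
\end{equation}
On $\chi_m$ we have $D=-k$ and $J_z=L_z+\sigma_z/2=m+1/2$. The operator $Q$ commutes with $J_z$. Let $e_m=\langle\chi_m,Q\chi_m\rangle$, and let $P$ project onto the span of the $\chi_m$ with $|s_m|\le\sqrt R$.

\medskip\noindent\textbf{Lemma 2.} \textit{The number $e_m$ is a polynomial of degree four in $m$. For $|s_m|\le4\sqrt R$,}
\begin{equation}
\big|e_m-\nu/2-3V_0s_m^2\big|+\|(Q-e_m)\chi_m\|\le C\delta(1+|s_m|). \label{band}
\end{equation}
\textit{Moreover $\|(1-P)QP\|\le C$, and $\langle f,Qf\rangle\ge(\nu/2+cR)\|f\|^2$ whenever $Pf=0$.}

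\medskip\noindent\textit{Proof.} Let $\Delta_k=(k\eta)^{-2}\partial_t^2$ be the radial Laplacian in momentum space, and let $P_+$ project onto $D=+k$. Then
\begin{equation}
Q=h+2\lambda kP_++\frac{\Omega K}{2R}\Big(\frac{L_z}k-\frac{Rk}K\Big)^2+\frac{V_0}2\Big(-\Delta_k+\frac{L_z^2}{k^2}-R^2\Big)^2, \label{mom}
\end{equation}
where
\[
h=-\frac{\Omega K}{2R}\Delta_k+\frac\lambda{2K}(k-K)^2=\frac\nu2\Big[-e^{-2\eta t}\partial_t^2+\Big(\frac{e^{\eta t}-1}\eta\Big)^2\Big].
\]
This shows that $e_m$ is a quartic polynomial, and that $\|(h-\nu/2)f_0\|\le C\nu\eta$ in $L^2(k\,dk)$.

Since $m=KR(1+s_m/R^2)$, for $L_z=m$ or $m+1$ and $|s_m|\le4\sqrt R$ we have
\[
R\Big(\frac{L_z}k-\frac{Rk}K\Big)=s_m+O(\delta),\qquad -\Delta_k+\frac{L_z^2}{k^2}-R^2=2s_m+O(\delta).
\]
Here $O(\delta)$ denotes a differential operator in $t$ whose coefficients and their derivatives are bounded by $C\delta e^{|t|}$. The Gaussian $G(t)$ absorbs this growth. Also $\Omega K/2R^3=V_0+O(R^{-2})$. Hence
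\[
\|(Q-\nu/2-V_0s_m^2-2V_0s_m^2)\chi_m\|\le C\delta(1+|s_m|),
\]
which implies Eq.~(\ref{band}). The vectors $(Q-e_m)\chi_m$ lie in different $J_z$ sectors, so $\|(1-P)QP\|\le C$.

After rescaling $k$ by $K\eta$, the operator $h/\nu$ is the radial part of $\frac12[-\nabla^2+(k-1/\eta)^2]$. Localizing to $k>1/(2\eta)$ and conjugating by $\sqrt k$ turns it into the harmonic oscillator, with error $O(\eta^2)$. Its two lowest eigenvalues thus tend to $1/2$ and $3/2$, and the ground state of $h$ is $f_0+o(1)$.

Suppose that the last assertion of the lemma fails. Along a sequence there are then unit vectors $f$, each in a single sector $J_z=m+1/2$, with $Pf=0$ and $\langle f,Qf\rangle\le\nu/2+o(R)$. All terms of Eq.~(\ref{mom}) are nonnegative. The first forces both radial profiles of $f$ to be multiples of $f_0$, up to $o(1)$ in norm. The second then gives $P_+f\to0$, so $f=\chi_m+o(1)$ up to a phase. The third, restricted to $|t|\le1$, gives $s_m^2=o(R)$. This contradicts $Pf=0$. $\square$

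\subsubsection{The emergent Landau level}

Call $a(x,y)$ admissible if it and each of its derivatives are $O((1+|x|)^{-n})$ for every $n$, uniformly in $y$ and $\lambda$. Define an operator that vanishes on the orthogonal complement of the LLL by
\[
{\rm Op}(a)\varphi_m=(2\pi\delta)^{-1/2}a(X-X_m,X_m)e^{iX_mY}.
\]
Summation by parts in $m$ bounds its kernel with respect to $dX'dY'$:
\begin{equation}
\Big|\frac1{2\pi\Lambda}\sum_ma(X-X_m,X_m)G(X'-X_m)e^{iX_m(Y-Y')}\Big|\le\frac{C_n}{(1+{\rm dist}(z,z'))^n}. \label{kernel}
\end{equation}
Thus ${\rm Op}(a)$ and its adjoint are uniformly bounded on $L^p$ for $1\le p\le\infty$. The choices $a=G$ and $a=xG$ give, for $v$ in the LLL,
\begin{equation}
\|v\|_\infty\le CR\|v\|,\qquad |\partial_Xv|+|(\partial_Y-iX)v|\le C\|v\|_\infty. \label{Bern}
\end{equation}

Fix a smooth function $0\le\kappa_0\le1$ that equals 1 on $[-1,1]$ and is supported in $[-2,2]$. Put
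\[
\kappa(y)=\kappa_0(\delta y/\sqrt R),\qquad
\hat\kappa=\sum_m\kappa(X_m)|\varphi_m\rangle\langle\varphi_m|,\qquad
B=\sum_m\kappa(X_m)|\tilde\chi_m\rangle\langle\varphi_m| ,
\]
and let $\mathbf n=(1,1)^T/\sqrt2$.

\medskip\noindent\textbf{Lemma 3.} \textit{We have $B=\mathbf n\hat\kappa+\delta\,{\rm Op}(a)$, where $a$ has two admissible components.}

\medskip\noindent\textit{Proof.} Fourier inversion gives
\[
\tilde\chi_m=(4\pi\delta)^{-1/2}e^{iX_mY}(G_m,G_{m+1})^T,\qquad G_m=\int_0^\infty G(t)J_m(kr)\,r\,dk,
\]
with $J_m$ the Bessel function. Insert $G(t)=(2\pi)^{-1/2}\int G(\xi)(k/K)^{i\xi/\eta}d\xi$ and use \cite{DLMF}
\[
\int_0^\infty x^{i\tau}J_m(x)\,dx=2^{i\tau}\frac{\Gamma((m+1+i\tau)/2)}{\Gamma((m+1-i\tau)/2)} .
\]
To justify the exchange of integrals, move $\xi$ to $\mathbb R+i\eta$, where they converge absolutely, and then move it back. The result is
\[
G_m=(2\pi)^{-1/2}\int G(\xi)\,e^{-i\xi(X-X_m)}e^{i\alpha(\xi,X_m)}d\xi .
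\]
The real phase $\alpha(\xi,y)$ is defined for real $m=KR(1+\eta y)$ and vanishes at $\xi=0$. Stirling's formula gives
\[
\partial_\xi\alpha=\eta^{-1}\ln|1+\eta y+i\xi/\Lambda|-y+O(1/\Lambda),
\]
and the derivatives of the remainder are also $O(1/\Lambda)$.

On the support of $\kappa$ we have $|y|\le CR$, so $\eta y^2$ and $1/(\eta\Lambda^2)$ are both $O(\delta)$. Hence $\alpha$ and each of its derivatives are $O(\delta(1+|\xi|)^3)$. Integration by parts in $\xi$ shows that $\kappa(X_m)[G_m-G(X-X_m)]/\delta$ is an admissible function of $(X-X_m,X_m)$. Replacing $m$ by $m+1$ shifts $X_m$ by only $1/\Lambda$, so the second component obeys the same estimate. $\square$

\subsection{Rotation and SOC together with interatomic interactions}

\subsubsection{Energy and density profile}

Put $\mu_*=3V_0s_*^2$ and $E_*=\frac95V_0s_*^2$. Completing the square shows that, for $\bar\rho\ge0$,
\begin{equation}
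\int\Big(3V_0s^2\bar\rho+\frac{bg}2\bar\rho^2\Big)ds\,d\theta\ge E_*+\frac{bg}2\|\bar\rho-\rho_*\|^2-\mu_*\Big(1-\int\bar\rho\,ds\,d\theta\Big), \label{TF}
\end{equation}
with equality at $\bar\rho=\rho_*$. Note also that $I(\mathbf nv)=g|v|^4$.

\textit{Upper bound.} We modulate Abrikosov's function
\[
\Theta_d=\sqrt d\sum_{j\in\mathbb Z}i^{j^2}G(X-jd)e^{ijdY}.
\]
Its modulus is doubly periodic and $|\Theta_d|^2$ has mean 1. The mean of $|\Theta_d|^4$ is continuous in $d$ and equals $b$ at $d_0=(\sqrt3\pi)^{1/2}$, which is the triangular lattice \cite{Abrikosov,KRA}.

Let $m_0$ and $q$ be the integers nearest to $KR$ and $\Lambda d_0$. Set $d=q/\Lambda$, $m_j=m_0+jq$, and
\[
v_{\rm tr}=\sum_ji^{j^2}\big[2\pi\delta d\,\rho_*(s_{m_j})\big]^{1/2}\varphi_{m_j}.
\]
Because $\sqrt{\rho_*}$ is uniformly continuous, $|v_{\rm tr}|-\sqrt{\rho_*}\,|\Theta_d|\to0$ uniformly. Outside $|s|\le s_*$, the function $v_{\rm tr}$ has Gaussian decay in $X$. Periodic averaging gives $\|v_{\rm tr}\|\to1$ and $\int|v_{\rm tr}|^4\to b\int\rho_*^2$.

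Define the trial spinor $f$ by $\tilde f=Bv_{\rm tr}$. Lemma 2 and a Riemann sum give
\[
\langle f,(Q-\nu/2)f\rangle\to3V_0\int s^2\rho_*\,ds\,d\theta,\qquad \|f\|_Q\le C.
\]
By Lemma 3, $\tilde f-\mathbf nv_{\rm tr}\to0$ in $L^4$. The interaction integral equals $\int(R/r)^2I(\tilde f)\,ds\,d\theta$. The factor $R/r$ is bounded on $\mathcal A$ and tends to 1 for bounded $s$. Outside $\mathcal A$, $f$ is bounded by Lemma 1 and has vanishing mass. Hence $\int I(f)\,dxdy\to bg\int\rho_*^2$. Normalizing $f$ gives
\begin{equation}
E\le W+\nu/2+E_*+o(1). \label{upper}
\end{equation}

\textit{Lower bound.} For a ground state put
\[
c_m=\langle\chi_m,\psi\rangle,\qquad \psi^\perp=(1-P)\psi,\qquad v=\sum_{|s_m|\le\sqrt R}c_m\varphi_m .
\]
Lemma 3 gives
\begin{equation}
\tilde\psi=\mathbf nv+\delta\,{\rm Op}(a)v+\tilde\psi^\perp. \label{split}
\end{equation}
By Lemma 2, the cross term between $P\psi$ and $\psi^\perp$ in $\langle\psi,Q\psi\rangle$ is at most $C\|\psi^\perp\|$. Half of the gap absorbs it at a cost $C/R$. Since $\int s^2|\varphi_m|^2=s_m^2+\delta^2/2$, we obtain
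\begin{equation}
\langle\psi,Q\psi\rangle-\frac\nu2\ge(3V_0-C\delta)\int s^2|v|^2ds\,d\theta+cR\|\psi^\perp\|^2-C\delta . \label{one}
\end{equation}
Comparison with Eq.~(\ref{upper}) yields
\begin{equation}
\int|\psi|^4dxdy+\int s^2|v|^2ds\,d\theta\le C,\qquad \|\tilde\psi-\mathbf nv\|^2\le\frac CR,\qquad \mu=W+\frac\nu2+O(1). \label{apriori}
\end{equation}

Fix $\ell$ and $M>1$, and let $\tau_\lambda\to\infty$ be arbitrary. Tile the region $|s|\le M$ by squares of side $\ell$ in $(X,Y)$, leaving a remainder of $ds\,d\theta$-measure $o(1)$. Call a square good if
\[
\overline{|\tilde\psi|^4}\le M\qquad\text{and}\qquad\overline{|\tilde\psi-\mathbf nv|^2}\le R^{-1/2}.
\]
Let $\bar\rho=\overline{|\tilde\psi|^2}$ on good squares and $\bar\rho=0$ elsewhere. By Eq.~(\ref{apriori}), the other squares have measure at most $C/M+o(1)$, and the mass in $|s|>M$ is at most $C/M^2+o(1)$. The Cauchy-Schwarz inequality then gives
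\[
\int\bar\rho\,ds\,d\theta\ge1-CM^{-1/2}-o(1),\qquad \|\bar\rho\|\le C.
\]

Uniformly over good squares,
\begin{equation}
\overline{I(\tilde\psi)\,1_{|\psi|\le\tau_\lambda}}\ge gb_\ell\,\bar\rho^2-o(1). \label{cell}
\end{equation}
To see this, take any sequence of good squares. Move them to the origin by the magnetic translations $v\mapsto e^{-iX_0Y}v(X+X_0,Y+Y_0)$, which preserve the form $e^{-X^2/2}F$. By Montel's theorem a subsequence of the $v$ converges locally uniformly in the square to some $v_\infty$ of this form. The $L^4$ bound prevents $|\tilde\psi|^2$ from concentrating at the boundary. So $\tilde\psi\to\mathbf nv_\infty$ in $L^2$ and, along a further subsequence, almost everywhere. Fatou's lemma and Eq.~(\ref{Abr}) give Eq.~(\ref{cell}).

The squares shrink to points in $(s,\theta)$, so $\int s^2|v|^2\ge\int s^2\bar\rho-o(1)$. Combining Eqs.~(\ref{TF}), (\ref{one}) and (\ref{cell}), we find
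\begin{equation}
E-W-\frac\nu2\ge E_*+\frac{bg}2\|\bar\rho-\rho_*\|^2+c\int_{|\psi|>\tau_\lambda}|\psi|^4dxdy-\frac C{\sqrt M}-C(b-b_\ell)-o(1).
\end{equation}
Let first $\lambda$ and then $M$ and $\ell$ tend to infinity. Together with Eq.~(\ref{upper}), this proves (a), the weak convergence in (b), and
\begin{equation}
\int_{|\psi|>\tau_\lambda}|\psi|^4dxdy\to0\qquad\text{whenever }\tau_\lambda\to\infty. \label{UI}
\end{equation}

The argument also bounds the lower limits of $\langle\psi,Q\psi\rangle-\nu/2$ and $\frac12\int I(\psi)$ from below by $3V_0\int s^2\rho_*$ and $\frac{bg}2\int\rho_*^2$, respectively. Their sum tends to $E_*$, so both converge. As $\mu=E+\frac12\int I(\psi)$,
\begin{equation}
\mu=W+\nu/2+\mu_*+o(1). \label{mu}
\end{equation}

\subsubsection{Pointwise bounds on the density}

Averaged information does not control winding numbers, so we now prove the pointwise statements in (b). Apply $1-P$ to Eq.~(\ref{GP}). The gap and the bound on $(1-P)QP$ in Lemma 2 give
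\begin{equation}
R\|\psi^\perp\|_Q\le C(1+\|\mathcal N\|). \label{perp}
\end{equation}
Equation~(\ref{GP}) also gives $\|\psi\|_Q\le C+\|\mathcal N\|/R$.

\textit{Upper bound.} Suppose that $A=\sup_{\mathcal A}|\tilde\psi|\to\infty$ along a sequence. Use Eq.~(\ref{UI}) with $\tau_\lambda=\sqrt A$ on $\mathcal A$, and Lemma 1 outside it. Then
\[
\|\mathcal N\|^2\le C\int|\psi|^6dxdy\le o(A^2)+C\|\psi\|_Q^2,
\]
and hence $\|\mathcal N\|=o(A)$. By Eq.~(\ref{perp}) and Lemma 1, $\psi^\perp=o(A)$ uniformly on $\mathcal A$.

Since $v=\hat\kappa v$, Eq.~(\ref{kernel}) shows that $|v|=o(\|v\|_\infty)$ for $|s|\ge3\sqrt R$. In the remaining region $r/R\to1$. Equation~(\ref{split}) now gives $\|v\|_\infty\sim A$ and, uniformly on $\mathcal A$,
\begin{equation}
\tilde\psi=\mathbf nv+o(A),\qquad \mathbf n\cdot\tilde{\mathcal N}=g|v|^2v+o(A^3). \label{nl}
\end{equation}

Put $u=B^*\tilde\psi$. The functions $u-v$ and $\hat\kappa u-v$ contain only modes with $|s_m|>\sqrt R$, so their norms are at most $\|\psi^\perp\|$. By Eqs.~(\ref{Bern}) and (\ref{perp}), both are $o(A)$ uniformly.

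The vector $(Q-e_m)\chi_m$ is orthogonal to $P\psi$. Therefore Eq.~(\ref{GP}) implies
\[
(e_m+W-\mu)c_m+\langle\chi_m,\mathcal N\rangle=-\langle(Q-e_m)\chi_m,\psi^\perp\rangle .
\]
Multiply by $\kappa(X_m)\varphi_m$ and sum over $m$. We estimate the three resulting terms uniformly on the cylinder.

The right side has norm at most $C\|\psi^\perp\|$, so it is $o(A)$ by Eq.~(\ref{Bern}).

The second term is $B^*\tilde{\mathcal N}$. The mass outside $\mathcal A$ is at most $CR^{-4}\langle\psi,U\psi\rangle\le CR^{-3}$. By Lemma 1 and Eq.~(\ref{Bern}), that region contributes at most $CR^{-1/2}\|\psi\|_Q^2=o(A^3)$. By Lemma 3 and Eq.~(\ref{nl}), the region $\mathcal A$ contributes $g\hat\kappa(|u|^2u)+o(A^3)$.

For the first term, write $e_m=e(X_m)$ with $e$ a quartic polynomial, and let $\epsilon(y)=\kappa(y/2)[e(y)+W-\mu]$. The bracket is $O(R)$ on the interval $|\delta y|\le4\sqrt R$, whose length is $\asymp R$. By Markov's inequality for polynomials, every derivative of $\epsilon$ of positive order is bounded. Lemma 2 also gives $\epsilon\ge-C$. The function $[\epsilon(y)-\epsilon(x+y)]G(x)$ is thus admissible, and the first term equals $\epsilon(X)u+O(A)$.

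Altogether,
\begin{equation}
\epsilon(X)u+g\hat\kappa(|u|^2u)=o(A^3). \label{proj}
\end{equation}
Let $z_0$ be a maximum point of $|u|$, and put $\zeta=(1+{\rm dist}(z,z_0)/\ell)^{-4}$ with $\ell\ge1$ fixed. Then
\[
|\zeta(z)-\zeta(z')|\le C\ell^{-1}(1+{\rm dist}(z,z'))^5\,\zeta(z)^{3/4}\zeta(z')^{1/4}.
\]
Multiply Eq.~(\ref{proj}) by $\zeta u^*$, integrate, and move the self-adjoint operator $\hat\kappa$ onto $\zeta u$. By Eq.~(\ref{kernel}) and H\"older's inequality, the commutator $[\hat\kappa,\zeta]$ contributes at most $C\ell^{-1}\int\zeta|u|^4dXdY$. Using $\hat\kappa u=u+o(A)$ and $\epsilon\ge-C$, we get
\[
(g-C/\ell)\int\zeta|u|^4dXdY\le o(A^4).
\]
The integral is at least $cA^4$, by the gradient bound in Eq.~(\ref{Bern}). For large fixed $\ell$ this is a contradiction.

Thus $A\le C$. The estimate $\|\mathcal N\|^2\le CA^2+C\|\psi\|_Q^2$ now gives $\|\mathcal N\|\le C$. Lemma 1 and Eqs.~(\ref{split}) and (\ref{perp}) yield
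\begin{equation}
\|\psi\|_\infty+\|v\|_\infty\le C,\qquad \sum_{\text{cells meeting }\mathcal A}\ \sup_{\rm cell}|\psi^\perp|^2\le C. \label{sup}
\end{equation}

\textit{Lower bound.} Any test spinor $f$ can be multiplied by a phase so that ${\rm Re}\langle\psi,f\rangle=0$. The constrained second variation at the minimizer is nonnegative, so
\begin{equation}
\langle f,(H-\mu)f\rangle+C\int|\psi|^2|f|^2dxdy\ge0. \label{second}
\end{equation}
Let $z_0=(X_0,Y_0)$ satisfy $|\delta X_0|\le(s'+s_*)/2$. Let $\phi$ be the normalized coherent state proportional to $\sum_mG(X_m-X_0)e^{-iX_mY_0}\varphi_m$, and take $\tilde f=B\phi$. By Lemma 2 and Eq.~(\ref{mu}),
\[
\langle f,(H-\mu)f\rangle=3V_0(\delta^2X_0^2-s_*^2)+o(1)\le-c .
\]
Lemma 3 and Eqs.~(\ref{sup}) and (\ref{second}) give $\int|\psi|^2|\phi|^2ds\,d\theta\ge c$. By Eq.~(\ref{kernel}), the probability measure $|\phi|^2ds\,d\theta$ decays rapidly with the distance from $z_0$. Since $\psi$ is bounded, there are constants $\ell_0,c_0>0$ such that
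\begin{equation}
\max_{{\rm dist}(z,z_0)\le\ell_0}|\tilde\psi(z)|\ge c_0. \label{nondeg}
\end{equation}
This completes the proof of (b).

\subsubsection{Visible and hidden vortices}

Let $\mathcal F$ be the set of functions $e^{-X^2/2}F(X+iY)$, with $F$ entire, that obey the bound on $v$ in Eq.~(\ref{sup}) and reach modulus $c_0/2$ somewhere in $|z|\le\ell_0$. This set is compact under locally uniform convergence and does not contain 0. By Hurwitz's theorem, its members have at most some fixed number $n_*\ge1$ of zeros in $|z|\le3$.

We may assume $\varrho\le1$. Compactness also gives $c_1>0$ with the following property: every member of $\mathcal F$ has modulus at least $c_1$ at those points of $|z|\le2$ whose distance from its zeros is at least $\varrho/(10n_*)$.

Call a cell exceptional if $|\tilde\psi^\perp|$ exceeds $\min(c_0,c_1)/10$ somewhere in it. By Eq.~(\ref{sup}), the number of exceptional cells in $\mathcal A$ is bounded. Call a point $z_0$ with $|\delta X_0|\le(s'+s_*)/2$ regular if no exceptional cell lies within distance $\ell_0+3$ of it. By Eqs.~(\ref{split}) and (\ref{nondeg}), the magnetic translate of $v$ centered at a regular point belongs to $\mathcal F$.

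Draw a disc of radius $\varrho/(10n_*)$ around each zero of $v$. Call the connected components of their union, with any holes filled, clusters. A cluster within distance 1 of a regular point contains at most $n_*$ discs and has diameter at most $\varrho/5$. On its boundary, and outside the clusters within distance 1 of that point, Eq.~(\ref{split}) gives
\begin{equation}
|v|\ge c_1,\qquad |\sqrt2\,\tilde\psi_j-v|\le|v|/2\qquad(j=1,2). \label{Rouche}
\end{equation}
So the zeros of both components lie in the clusters. The winding number of each component around a cluster equals that of $v$. It is positive because $F$ is holomorphic. The change of coordinates preserves orientation, and the factors in Eq.~(\ref{tilde}) do not wind around a cluster. This proves (d).

For (c), take $\varrho=1$. Since there are boundedly many exceptional cells, some circle $X=X'$ within distance $C$ of $r=r_1$ consists of regular points. Follow this circle, passing each cluster that it meets along the side of larger $X$. The resulting closed curve has length $O(\Lambda)$, and Eq.~(\ref{Rouche}) holds on it. By Eq.~(\ref{Bern}), along the curve
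\[
d\arg v=X\,dY+O(|dz|).
\]
The total change of $\arg v$ is therefore $2\pi\Lambda X'+O(\Lambda)$.

The ratios $\sqrt2\,\tilde\psi_j/v$ are single valued and stay within $1/2$ of 1, so they do not wind. Restoring the phases in Eq.~(\ref{tilde}) gives $N_2=N_1+1$ and
\[
N_1=KR+\Lambda X'+O(\Lambda)=KR\,[1+\ln(r_1/R)]+O(\Lambda)=Kr_1+O(\Lambda).
\]
Since $\Lambda\asymp\lambda^{1/2}$, this proves (c).

\subsubsection{Spin texture}

With $\sigma_r=\boldsymbol\sigma\cdot\mathbf e_r$, the definition of $\boldsymbol\Pi$ gives
\[
K(1+\sigma_r)=(D+K)-(\sigma_x\Pi_2-\sigma_y\Pi_1)-\frac KR(r-R)\sigma_r .
\]
The expectations of $T$, $Z$ and $U$ in $\psi$ are all $O(R)$. Each term on the right, applied to $\psi$, thus has norm $O(R^{3/2})$. Hence
\[
\int\rho\,|\mathbf S+\mathbf e_r|^2dxdy=\|(1+\sigma_r)\psi\|^2\le CR^3/K^2\le C/\lambda .
\]
Since $|\psi_1|^2-|\psi_2|^2=\rho S_z$, the Cauchy-Schwarz inequality gives the second bound in (e). This completes the proof of the theorem. $\square$

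\subsection{Comparison with the numerical picture}

Parts (c) and (e) prove, at strong SOC, the coexistence of hidden and visible vortices and the overlap of the components reported in Ref.~\cite{Wang}. Part (d) accounts for the holes seen there in the total density, since the two components have common vortex cores. Through order one, the energy depends on the interactions only through $g$, so the miscibility criterion $\beta_{12}^2<\beta_{11}\beta_{22}$ plays no role.

The theorem also goes beyond that picture in three ways.
\begin{enumerate}
\item It holds for every $\Omega>0$, however small.
\item It excludes a pure giant vortex at large $\lambda$. A component of a $J_z$ eigenstate has the same winding number on all curves that encircle the origin once and avoid its zeros, which contradicts Eq.~(\ref{winding}).
\item It excludes any bounded number of vortex rings. By Eq.~(\ref{winding}), every band of physical width $C\lambda^{-1/2}$ in the bulk contains vortices if $C$ is large enough. The bulk contains $\asymp\lambda^{1/6}$ disjoint bands of this width.
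\end{enumerate}

This last growth is slow. For the values $V_0=0.5$, $r_0=3$, $\Omega=0.9$, $\lambda=10$ and $g=75$ used in Ref.~\cite{Wang}, the formulas give $R\approx2.7$ and $2Ks_*/R\approx18$. The annulus is then $2s_*/(\delta d_0)\approx2$ lattice rows thick. These numbers are an extrapolation, because our proof gives no explicit threshold for $\lambda$. They do suggest why only one or a few rings were observed.

\section{Conclusion}

For a rotating two-component condensate in a toroidal trap with strong isotropic Rashba coupling, we have determined the ground-state energy up to $o(1)$, the density profile, the spin texture and the winding numbers throughout the bulk. The hidden circulation grows as $\lambda^{4/3}$ and the number of visible vortices as $\lambda^{2/3}$, with the explicit coefficients in Eqs.~(\ref{hid}) and (\ref{vis}).

A triangular lattice in the stretched coordinates $(X,Y)$ attains the energy (\ref{energy}), but we have not proved that the vortices of a ground state occupy such a lattice. We have also not determined how the hidden circulation is divided between a central vortex and hidden rings. These questions, and the case of anisotropic SOC, are left for future work.

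\end{document}
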